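\documentclass[reqno, oneside, 12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator*{\Av}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cond}{cond}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
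\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Kloosterman sums in arithmetic progressions]{Kloosterman sums of half-integral weight in arithmetic progressions of square-root length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Linnik--Selberg conjecture, together with its twists by Dirichlet characters, implies that Kloosterman sums cancel when the modulus runs over any reduced arithmetic progression in $[1,x]$ with at least $x^{1/2+\ep}$ terms. The spectral method needs $x^{2/3+\ep}$ terms, even under Selberg's eigenvalue conjecture.

We prove a power saving in the whole conjectured range for every congruence multiplier system of half-integral weight, provided that the product of the indices is not a square. The result is unconditional, and it holds in each reduced residue class to each modulus $q\leq x^{1/2-\ep}$.

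As applications, we lower the exponent $1/6$ of Kuznetsov and Goldfeld--Sarnak for these multipliers, and we bound the tails of the exact formulas for partitions and their ranks in residue classes. We also show that the roots of a quadratic congruence are equidistributed when the modulus lies in such a progression.
\end{abstract}

\maketitle

\section{Introduction: Kloosterman sums in arithmetic progressions}

Write $e(z)\defeq e^{2\pi iz}$ and fix $m,n\neq0$. By Weil's theorem the classical Kloosterman sum
\[S(m,n,c)\defeq\sum_{d\Mod c^*}e\Big(\frac{m\overline d+nd}{c}\Big)\]
is $O(c^{\frac12+\ep})$. Linnik \cite{Lin} and Selberg \cite{Sel} conjectured that there is a second square-root cancellation in the sum over the modulus:
\begin{equation}\label{LS}
\sum_{c\leq x}\frac{S(m,n,c)}{\sqrt c}\ll x^{\frac12+\ep}.
\end{equation}
Kuznetsov \cite{Kuz} proved this with $\frac23$ in place of $\frac12$, which corresponds to the exponent $\frac16$ for the sum of $S(m,n,c)/c$. Sarnak and Tsimerman \cite{ST} made his bound uniform in $m$ and $n$.

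A basic test of progress towards \eqref{LS} is how sparse a set of moduli we can handle. Let
\begin{equation}\label{Pdef}
P=\{c\in I:\ c\equiv a\Mod q\},\qquad I\subset[1,x]\text{ an interval},
\end{equation}
and call $P$ \emph{reduced} if $(a,q)=1$. Suppose that \eqref{LS} holds uniformly after twisting by $\chi(c)$ for all characters $\chi$ modulo $q\leq x$. Then the sum over a reduced $P$ is $O(x^{\frac12+\ep})$, and this improves on Weil's bound as soon as
\begin{equation}\label{range}
|P|\geq x^{\frac12+\ep}.
\end{equation}

What is known is much weaker. Kuznetsov's theorem covers intervals of length $x^{\frac23+\ep}$. For progressions, Blomer and Mili\'cevi\'c \cite[Corollary~2]{BM} proved
\[\sum_{c\equiv a\Mod q}\frac{S(m,n,c)}{\sqrt c}f\Big(\frac cx\Big)\ll x^{\frac12+2\theta}q^{\frac12+\ep}\]
for $m,n>0$, $(a,q)=1$ and smooth $f$, where $\theta$ is an exponent towards the Ramanujan--Selberg conjecture. This is non-trivial for $q\leq x^{\frac3{16}-\ep}$ when $\theta=\frac7{64}$. Even for $\theta=0$ it stops at $q=x^{\frac13}$, that is, at $|P|=x^{\frac23}$ again. Steiner \cite{Ste} treated sharp cutoffs and arbitrary residue classes, also by spectral methods.

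This paper concerns half-integral weight. Let $\nu$ be a multiplier system of weight $k\in\frac12+\Z$ on $\Gamma_0(N)$. Define $\alpha_\nu\in[0,1)$ by $\nu(\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix})=e(-\alpha_\nu)$, put $\tilde n\defeq n-\alpha_\nu$, and for $N|c$ let
\[S(m,n,c,\nu)\defeq\sum_{\substack{0\leq a,d<c\\ \gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(N)}}\overline\nu(\gamma)\,e\Big(\frac{\tilde ma+\tilde nd}{c}\Big).\]
When these sums satisfy a Weil bound, the theorem of Goldfeld and Sarnak \cite{GS} gives Kuznetsov's exponent $\frac16$. Bounds uniform in $m$ and $n$ were obtained by Ahlgren and Andersen \cite{AA18}, Ahlgren and Dunn \cite{AD}, and Andersen and Wu \cite{AW}, and for a wide class of multipliers by Sun \cite{Sun1,Sun2}. All of them have the exponent $\frac16$ in $x$.

We reach the full range \eqref{range} for the following class of multipliers. Here $\nu_\eta$ is the multiplier of Dedekind's eta-function.

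\begin{definition}\label{defCong}
A multiplier system $\nu$ of weight $k\in\frac12+\Z$ on $\Gamma_0(N)$ is a \underline{congruence multiplier} if $\nu=\nu_\eta^{2k}$ on $\Gamma(M)$ for some multiple $M$ of $N$.
\end{definition}

Examples are the theta- and eta-multipliers, their conjugates, their twists by Dirichlet characters, and the multipliers of all eta-quotients of half-integral weight (Lemma~\ref{examples}). For a congruence multiplier, $\tilde m$ and $\tilde n$ are rational.

\begin{theorem}\label{mainThm}
For every $\ep>0$ and every integer $\kappa\geq0$ there exists $\delta=\delta(\ep,\kappa)>0$ with the following property. Suppose that $\nu$ is a congruence multiplier on $\Gamma_0(N)$ and that $\tilde m\tilde n$ is not the square of a rational number. Then for every progression \eqref{Pdef} with $(a,q)|N$ and every real polynomial $Q$ of degree at most $\kappa$, we have
\[\sum_{N|c\,\in P}\frac{S(m,n,c,\nu)}{\sqrt c}\,e(Q(c))\ll_{\nu,m,n,\ep,\kappa}|P|\,x^{-\delta}+x^{\frac12+\ep}.\]
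In particular, after decreasing $\delta$, we have uniformly for $q\leq x^{\frac12-\ep}$ and $(a,q)|N$
\begin{equation}\label{APbound}
\sum_{\substack{N|c\leq x\\ c\equiv a\Mod q}}\frac{S(m,n,c,\nu)}{\sqrt c}\ll_{\nu,m,n,\ep}\frac{x^{1-\delta}}q.
\end{equation}
\end{theorem}

\begin{remark}
There is no average over $q$ or $a$, no condition on the factorization of $q$, and no dependence on $\theta$. The hypothesis on $\tilde m\tilde n$ always holds in the mixed-sign case studied in \cite{Sun1}. It cannot be dropped, since for square $\tilde m\tilde n$ a theta function may contribute a main term (see \cite[Theorem~3]{AA16}).
\end{remark}

The case $q=1$ already improves the exponent $\frac16$. Let $s_j$ run over the poles in $(\frac12,1)$ of
\[Z_{m,n}(s)\defeq\sum_{N|c>0}\frac{S(m,n,c,\nu)}{c^{2s}},\]
and let $\tau_j(m,n)$ be twice the residue at $s_j$.

\begin{corollary}\label{corSixth}
There is an absolute constant $\delta>0$ such that, for $\nu$, $m$ and $n$ as in Theorem~\ref{mainThm},
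\[\sum_{N|c\leq x}\frac{S(m,n,c,\nu)}c=\sum_{\frac12<s_j<1}\tau_j(m,n)\frac{x^{2s_j-1}}{2s_j-1}+O_{\nu,m,n}\big(x^{\frac16-\delta}\big).\]
\end{corollary}

\begin{remark}
We obtain the range of cancellation predicted by the Linnik--Selberg conjecture, but not the predicted amount: our $\delta$ is exponentially small in $1/\ep$. We do not track the dependence on $m$ and $n$. The proof uses Sali\'e's evaluation and does not apply to integral weight.
\end{remark}

\section{Introduction: partitions and roots of quadratic congruences}

Rademacher's formula \cite{Rad} for the partition function can be written as
\[p(n)=\frac{2\pi e(-\frac18)}{(24n-1)^{\frac34}}\sum_{c=1}^\infty\frac{S(1,1-n,c,\nu_\eta)}c\,I_{\frac32}\Big(\frac{\pi\sqrt{24n-1}}{6c}\Big).\]
Formulas of the same shape, with $I_{\frac12}$ in place of $I_{\frac32}$, hold for the differences of the numbers of partitions by rank modulo $2$ (Bringmann and Ono \cite{BO}) and modulo $3$ (Sun \cite{Sun1}). Their multipliers are
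\begin{equation}\label{rankMult}
e(\tfrac c8)(\tfrac{-1}d)^{\frac c2+1}\overline{\nu_\eta}\ \text{ on }\Gamma_0(2)\qquad\text{and}\qquad(\tfrac d3)\overline{\nu_\eta}\ \text{ on }\Gamma_0(3).
\end{equation}
In all three formulas the indices have opposite signs. The Weil bound is not enough for the convergence of the last two. Our theorem shows that they converge class by class, uniformly in the class.

\begin{theorem}\label{thmTail}
Let $\nu$, $m$ and $n$ be as in Theorem~\ref{mainThm}, and let $\beta=\frac12$ or $\frac32$. For every $\ep>0$ there is $\delta>0$ such that, for $q\leq x^{\frac12-\ep}$ and $(a,q)|N$,
\[\sum_{\substack{N|c>x\\c\equiv a\Mod q}}\frac{S(m,n,c,\nu)}c\,I_\beta\Big(\frac{4\pi\sqrt{|\tilde m\tilde n|}}c\Big)\ll_{\nu,m,n,\ep}\frac{x^{\frac12-\beta-\delta}}q.\]
\end{theorem}

All of the above results come from an estimate for the roots of a quadratic congruence. Fix an integer $D$ which is not a square. For $(c,g)=1$ define the Weyl sum
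\[\rho(c;h,g)\defeq\sum_{\substack{b\Mod c\\b^2\equiv D\Mod c}}e\Big(\frac{h\overline gb}c\Big).\]
Hooley \cite{Hoo} proved that $\sum_{c\leq x}\rho(c;h,1)\ll x^{\frac34+\ep}$ for $h\neq0$. Bykovski\u{\i} \cite{Byk} and Hejhal \cite{Hej} brought in spectral theory, which gives the exponent $\frac23$. Moduli $c\equiv0\Mod q$ were treated by Duke, Friedlander and Iwaniec \cite{DFI95,DFI12} and by T\'oth \cite{Tot}. As explained in \cite[\S1]{BM}, the reduced classes are harder than the zero class.

\begin{theorem}\label{thmWeyl}
For every $\ep>0$ and every integer $\kappa\geq0$ there exists $\delta=\delta(\ep,\kappa)>0$ with the following property. Let $P\subset[1,x]$ be a reduced progression, let $g,h$ be integers with $1\leq g,|h|\leq x^\delta$, let $\alpha$ be a function of period $g$ with $|\alpha|\leq1$, and let $Q$ be a real polynomial of degree at most $\kappa$. Then
\begin{equation}\label{WeylSum}
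\sum_{\substack{c\in P\\(c,g)=1}}\alpha(c)\rho(c;h,g)e(Q(c))\ll_{D,\ep,\kappa}|P|\,x^{-\delta}+x^{\frac12+\ep}.
\end{equation}
\end{theorem}

\begin{corollary}\label{corEqui}
For every $\ep>0$ there is $\delta>0$ such that, if $(q,2aD)=1$ and $|P|\geq x^{\frac12+\ep}$, then the fractions $\frac bc$ with $c\in P$, $0\leq b<c$ and $b^2\equiv D\Mod c$ have discrepancy $O_{D,\ep}(x^{-\delta})$.
\end{corollary}

We describe the proof briefly. Following Hooley, we replace the roots by lattice points $\bv$ with $F(\bv)\in P$, where $F$ is a binary quadratic form. Along a line $v_1+sv_2=\ell$ the sum is an incomplete Kloosterman sum modulo $\ell$. It has only about $x^\ep$ terms, and no power saving is known for such a sum with general $\ell$. If $\ell$ is a product of small factors, then the $q$-analogue of van der Corput's method applies (see Graham and Ringrose \cite{GR}). Heath-Brown \cite{HB} used this for the roots of a cubic congruence, by restricting to a positive proportion of well-factorable moduli.

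For a power saving we have to cover almost every point. We do so by letting the direction $s$ vary. A second moment argument in the style of Tur\'an shows that almost every point lies on the expected number of lines with smooth $\ell$. The main difficulty is that a character modulo $q$ might be nearly trivial on the small primes, so that smooth numbers avoid many residue classes. We show that there are few such characters and that each of them disappears on average over $s$.

\begin{remark}
The exponent $\frac12$ is also the limit of this method for general $q$. If $q$ is a prime larger than a suitable multiple of $\sqrt x$, then no three of the lattice points are collinear.
\end{remark}

Section 3 fixes notation. In Section 4 we deduce Theorem~\ref{mainThm}, Corollary~\ref{corSixth} and Theorem~\ref{thmTail} from Theorem~\ref{thmWeyl}. Section 5 introduces the lattice points, and Section 6 estimates the sums along lines. In Section 7 we study a weight supported on smooth numbers, and in Section 8 we average it over the directions. The last section completes the proofs of Theorem~\ref{thmWeyl} and Corollary~\ref{corEqui}.

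\section{Background and notations}

We use the conventions of \cite[\S3]{Sun1} for multiplier systems. The quotient of two multiplier systems of the same weight is a character. For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ with $c>0$ we have Knopp's formula \cite{Kno}
\begin{equation}\label{Knopp}
\nu_\eta(\gamma)=\begin{cases}
(\frac dc)\,e\big(\frac1{24}((a+d)c-bd(c^2-1)-3c)\big)&c\text{ odd},\\[2pt]
(\frac cd)\,e\big(\frac1{24}((a+d)c-bd(c^2-1)+3d-3-3cd)\big)&c\text{ even}.
\end{cases}
\end{equation}
The theta-multiplier on $\Gamma_0(4)$ is $\nu_\theta(\gamma)=(\frac cd)\epsilon_d^{-1}$, where $\epsilon_d=1$ or $i$ according as $d\equiv1$ or $3\Mod4$. Sali\'e's formula \cite[Lemma~12.4]{IK} states that
\begin{equation}\label{Salie}
\sum_{d\Mod c^*}\Big(\frac dc\Big)e\Big(\frac{m\overline d+nd}c\Big)=\epsilon_c\sqrt c\,\Big(\frac nc\Big)\sum_{z^2\equiv mn\Mod c}e\Big(\frac{2z}c\Big)\qquad\text{if }(c,2n)=1.
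\end{equation}

We write $\Av$ for the average over a finite set, $\one_X$ for an indicator function, $\|\xi\|$ for the distance from $\xi$ to $\Z$, and $\varphi$ for Euler's function. The notation $c_0|M^\infty$ means that every prime factor of $c_0$ divides $M$. If $\omega(d)$ is the number of primes dividing $d$, then
\begin{equation}\label{roots}
\#\{z\Mod d:\ z^2\equiv b\Mod d\}\leq2^{\omega(d)+1}(b,d)^{\frac12},
\end{equation}
as one checks for prime powers.

We need two further results. The first is Weil's bound \cite{Wei}: if $f\in\F_p(u)$ has degree at most $B$ and has a simple pole, then
\begin{equation}\label{Weil}
\sum_{u\in\F_p,\ f(u)\neq\infty}e\Big(\frac{f(u)}p\Big)\ll_B\sqrt p.
\end{equation}
The second is the mean value theorem \cite[Theorem~6.4]{Mon}: for $d,T,X\geq1$,
\begin{equation}\label{MV}
\sum_{\chi\Mod d}\int_{-T}^T\Big|\sum_{\ell\leq X}a_\ell\overline\chi(\ell)\ell^{-i\tau}\Big|^2d\tau\ll(dT+X)\sum_{\ell\leq X}|a_\ell|^2.
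\end{equation}
By duality, this is equivalent to
\begin{equation}\label{MVdual}
\sum_{\ell\leq X}\Big|\sum_{\chi\Mod d}\int_{-T}^Tb(\chi,\tau)\chi(\ell)\ell^{i\tau}d\tau\Big|^2\ll(dT+X)\sum_{\chi\Mod d}\int_{-T}^T|b(\chi,\tau)|^2d\tau.
\end{equation}

\section{Proof of theorems on sums of Kloosterman sums}

In this section implied constants may depend on $\nu$, $m$ and $n$.

\subsection{Congruence multipliers}

\begin{lemma}\label{examples}
The following are congruence multipliers: any multiplier system of the form $\chi\nu_\eta^{\pm1}$ or $\chi\nu_\theta^{\pm1}$ with $\chi$ a Dirichlet character, the multipliers \eqref{rankMult}, and the multiplier of any eta-quotient of half-integral weight.
\end{lemma}

\begin{proof}
The group $\Gamma(M)$ is generated by its elements with $c>0$, and $\nu\nu_\eta^{-2k}$ is a character, so it suffices to consider such elements. By \eqref{Knopp}, both $\nu_\eta$ and $\nu_\theta$ equal $(\frac cd)$ on $\Gamma(24)$. The multiplier of $\eta(tz)$ equals $(\frac{c/t}d)=(\frac cd)$ on $\Gamma(24t)$. Hence each multiplier in the list equals $(\frac cd)=\nu_\eta^{2k}$ on a suitable $\Gamma(M)$.
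\end{proof}

The next lemma extends \eqref{Salie}. More precise identities are known for the theta- and eta-multipliers and for Weil representations; see \cite{AAW} and its references.

\begin{lemma}\label{lemSalie}
Let $\nu$ be a congruence multiplier and suppose $\tilde m\tilde n\neq0$. There is a multiple $M$ of $N$ such that $D=M^2\tilde m\tilde n$ is an integer and the following holds. If $N|c$ and $c=c_0c_1$ with $c_0|M^\infty$ and $(c_1,M)=1$, then
\[S(m,n,c,\nu)=\sqrt c\;\alpha_{c_0}(c_1)\,\rho(c_1;2,Mc_0),\]
where $\alpha_{c_0}$ has period $Mc_0$ and $\alpha_{c_0}\ll1$ uniformly in $c_0$.
\end{lemma}

\begin{proof}
Take $M$ as in Definition~\ref{defCong} with $24|M$. Then $\nu(\begin{psmallmatrix}1&M\\0&1\end{psmallmatrix})=1$, so $m'=M\tilde m$ and $n'=M\tilde n$ are integers. Replacing $M$ by $M|m'n'|$, we may assume that every prime factor of $m'n'$ divides $M$.

The character $\nu\nu_\eta^{-2k}$ depends only on $\gamma$ modulo $M$. By \eqref{Knopp} and quadratic reciprocity, for $d>0$ we have
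\[\overline\nu(\gamma)=\Big(\frac d{c_1}\Big)\Omega(a,b,d).\]
Here $|\Omega|\leq1$, the function $\Omega$ has period $M$ in each variable, and it depends on $c$ only through $c_0$ and $c_1\Mod M$.

Put $g=Mc_0$. The summand of $S(m,n,c,\nu)$ depends only on $a$ and $d$ modulo $c$. We may therefore sum over $1\leq a,d\leq Mc=gc_1$ and divide by $M^2$. The Chinese remainder theorem gives
\[S(m,n,c,\nu)=\frac{\mathcal A}{M^2}\sum_{d\Mod{c_1}^*}\Big(\frac d{c_1}\Big)e\Big(\frac{\overline g(m'\overline d+n'd)}{c_1}\Big),\]
where
\[\mathcal A\defeq\sum_{\substack{a,d\Mod g\\ad\equiv1\Mod{c_0}}}\Omega\Big(a,\ \overline{c_1}\,\frac{ad-1}{c_0},\ d\Big)\,e\Big(\frac{\overline{c_1}(m'a+n'd)}g\Big).\]
By \eqref{Salie} the sum modulo $c_1$ equals $\epsilon_{c_1}(\frac{gn'}{c_1})\sqrt{c_1}\,\rho(c_1;2,g)$. The factors $\mathcal A$, $\epsilon_{c_1}$ and $(\frac{gn'}{c_1})$ have period $g$ in $c_1$. It remains to prove that $\mathcal A\ll\sqrt{c_0}$.

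Let $c_2$ be the least positive integer with $c_0|c_2^2$. Then $c_2|c_0$ and $c_2\leq\sqrt{Mc_0}$. For $t\in\Z$ the map
\[(a,d)\mapsto(a-Mc_2ta^2,\ d+Mc_2t)\]
permutes the pairs occurring in $\mathcal A$, with inverse given by $-t$. It preserves $a$ and $d$ modulo $M$ and $ad$ modulo $g$. So it multiplies the summand by
\[e\Big(\frac{\overline{c_1}\,t\,(n'-m'a^2)}{c_0/c_2}\Big).\]
After averaging over $t\Mod{c_0/c_2}$, only the terms with $m'a^2\equiv n'\Mod{c_0/c_2}$ remain. By \eqref{roots} this congruence has $O(1)$ solutions. This leaves $O(c_2)$ values of $a\Mod g$, each with at most $M$ values of $d$.
\end{proof}

In particular $S(m,n,c,\nu)\ll c^{\frac12+\ep}$. For the rest of this section we assume Theorem~\ref{thmWeyl}.

\subsection{Proof of Theorem~\ref{mainThm}}
The integer $D$ of Lemma~\ref{lemSalie} is not a square. There are $(\log 2x)^{O(1)}$ values of $c_0\leq x$, so we may fix one of them. Let
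\[P'\defeq\{c_1:\ c_0c_1\in P\}.\]
We may assume that $P'$ contains some $c_1$ coprime to $M$. Then $(c_0,q)$ divides $(a,q)$ and hence divides $N$. Therefore $P'$ is a progression of difference $q/(c_0,q)$ with at most $1+N|P|/c_0$ terms. A prime dividing both $c_1$ and $q$ would divide $(a,q)$ and hence $M$. So $P'$ is reduced.

Let $\delta$ be the constant of Theorem~\ref{thmWeyl} for $\ep/2$. If $Mc_0\leq x^\delta$, we apply that theorem to $P'$ with $g=Mc_0$, $h=2$ and the polynomial $Q(c_0\,\cdot)$. The contribution of $c_0$ is then $O(|P|x^{-\delta}+x^{\frac12+\frac\ep2})$. If $Mc_0>x^\delta$, the contribution is $O(x^{o(1)}(1+|P|x^{-\delta}))$ by \eqref{roots}. This proves the first assertion. The bound \eqref{APbound} follows by applying it with $\ep/2$.\qed

\subsection{Proof of Corollary~\ref{corSixth} and Theorem~\ref{thmTail}}
For the corollary we use the growth estimate of Goldfeld and Sarnak \cite[Theorem~1]{GS}, as extended to indices of either sign by Pribitkin \cite{Pri}. It states that $Z_{m,n}(s)$ is meromorphic in $\re s>\frac12$, that it has only finitely many poles there, all simple and in $(\frac12,1)$, and that $Z_{m,n}(s)\ll_\ep|s|^{\frac12}$ for $\re s\geq\frac12+\ep$ and $|\im s|\geq1$.

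Let $2\leq T\leq x$. Choose a smooth decreasing function $\phi$ which is $1$ on $(0,1]$ and $0$ on $[1+\frac1T,\infty)$, with $\phi^{(j)}\ll_jT^j$. Its Mellin transform satisfies $\widetilde\phi(w)\ll|w|^{-1}(1+|w|/T)^{-1}$ for $\ep\leq\re w\leq2$, and $\widetilde\phi(w)=\frac1w+O(\frac1T)$ for fixed $w$. Moving the contour to $\re w=\ep$ gives
\begin{align*}
\sum_{N|c>0}\frac{S(m,n,c,\nu)}c\phi\Big(\frac cx\Big)&=\frac1{2\pi i}\int_{(2)}Z_{m,n}\Big(\frac{1+w}2\Big)\widetilde\phi(w)x^w\,dw\\
&=\sum_j\tau_j(m,n)x^{2s_j-1}\Big(\frac1{2s_j-1}+O\Big(\frac1T\Big)\Big)+O(x^\ep T^{\frac12}).
\end{align*}
Let $\delta_0\leq\frac1{10}$ be admissible in Theorem~\ref{mainThm} for $\ep=\frac1{10}$ and $\kappa=0$. That theorem for the interval $[1,x]$ shows that $2s_j-1\leq\frac12-\delta_0$. Applied to subintervals of $(x,x+x/T]$, it shows by partial summation that the terms with $c>x$ contribute $O(x^{\frac12-\delta_0}T^{-1}+x^{\frac1{10}})$. The choice $T=x^{(1-2\delta_0)/3}$ proves Corollary~\ref{corSixth} for any $\delta<\delta_0/3$.

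Theorem~\ref{thmTail} follows from \eqref{APbound} by partial summation. Indeed, for fixed $C$ and $t\geq1$, the function $t^{-\frac12}I_\beta(C/t)$ is $O(t^{-\frac12-\beta})$ and its derivative is $O(t^{-\frac32-\beta})$.\qed

\section{Lattice points on a conic}

We now turn to Theorem~\ref{thmWeyl}. The following parameters are used in the rest of the paper.

\begin{setting}\label{setting}
Fix $0<\ep<\frac1{10}$, an integer $\kappa\geq0$, and an integer $r\geq\max(10/\ep,\,2\kappa+1)$. Let $R$ be large and put
\[K=R^\ep,\qquad Z=R^{\frac1{r+1}},\qquad L=Z^{\frac1{20}},\qquad E=L^{\frac1{4r+5}},\qquad J=E^{\frac17},\qquad Y=LR.\]
Note that $Z^{10}\leq K$. Suppose that $q\leq R/K$ and $(a,q)=1$, and put $y=qRK\leq R^2$. Let $P$ be as in \eqref{Pdef} with $I\subset[R^2,R^2+y]$. Let $1\leq g,|h|\leq L$, and let $\alpha$ and $Q$ be as in Theorem~\ref{thmWeyl}.
\end{setting}

From now on implied constants may depend on $D$, $\ep$ and $r$. We write $X\lesssim X'$ if $X\ll_{\ep'}R^{\ep'}X'$ for every $\ep'>0$. The progression $P$ has $O(RK)$ terms, and our goal is the following estimate.

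\begin{proposition}\label{mainProp}
In Setting~\ref{setting}, the left side of \eqref{WeylSum} is
\[\lesssim RK\big(J^{-\frac12}+Z^{-2^{-r-1}}\big).\]
\end{proposition}

\subsection{The parametrization}
To a root $b\Mod c$ we attach the form $cX_1^2+2bX_1X_2+\frac{b^2-D}cX_2^2$ of discriminant $4D$. These forms lie in finitely many $\SL_2(\Z)$-classes. Let $F$ represent one of the classes, and let $\langle\cdot,\cdot\rangle$ be the integral symmetric bilinear form with $\langle\bv,\bv\rangle=F(\bv)$. Then
\begin{equation}\label{Gram}
\langle\bv,\bv'\rangle^2-F(\bv)F(\bv')=D\det(\bv,\bv')^2.
\end{equation}
For a primitive $\bv\in\Z^2$ with $F(\bv)>0$, choose $\bv'\in\Z^2$ with $\det(\bv,\bv')=1$ and put
\begin{equation}\label{cb}
c=F(\bv),\qquad b=\langle\bv,\bv'\rangle.
\end{equation}
The other choices of $\bv'$ give all the other members of the class $b\Mod c$. Every pair $(c,\,b\bmod c)$ arises in this way from exactly one $F$ and exactly one orbit of $\bv$ under the automorphs of $F$ in $\SL_2(\Z)$.

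If $D<0$, the group of automorphs is finite and cyclic. If $D>0$, it is generated by $-1$ and a hyperbolic element, because $D$ is not a square. In both cases it has a fundamental domain in $\{F>0\}$ which is a half-open sector, and $F(\bv)\asymp|\bv|^2$ on the closure of this sector. We cut the sector along the lines $v_1=\pm v_2$ and change coordinates in each piece by a power of $\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$. It is then enough to treat one form $F$ and one sector $\Sigma\subset\{|v_1|\leq v_2\}$. Put
\[\V\defeq\{\bv\in\Z^2\cap\Sigma:\ F(\bv)\in P\}.\]
By \eqref{roots}, each $c\in P$ has $\lesssim1$ representations in $\Sigma$, imprimitive ones included. Hence $|\V|\lesssim RK$. We also have $v_2\asymp R$ on $\V$.

With the notation \eqref{cb}, define
\[W(\bv)\defeq\alpha(c)\,e(Q(c))\,e\Big(\frac{h\overline gb}c\Big)\]
if $\bv$ is primitive, $c>0$ and $(c,g)=1$. Put $W(\bv)\defeq0$ otherwise. To prove Proposition~\ref{mainProp} we have to bound $\sum_{\bv\in\V}W(\bv)$.

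\subsection{Three properties of \texorpdfstring{$\V$}{V}}

\begin{lemma}\label{lemConic}
Suppose that $q|q'$. Let $\Phi\geq0$ be a function on $(\Z/q'\Z)^2$ with $\Phi(t\bw)=\Phi(\bw)$ for all units $t$. Then
\[\sum_{\substack{\bw\Mod{q'}\\F(\bw)\equiv a\Mod q}}\Phi(\bw)\lesssim\frac1q\sum_{\bw\Mod{q'}}\Phi(\bw).\]
In particular, $F(\bw)\equiv a\Mod q$ has $\lesssim q$ solutions modulo $q$.
\end{lemma}

\begin{proof}
Replace $\bw$ by $t\bw$ and average over the units $t$. Since $(a,q)=1$, for each $\bw$ the proportion of $t$ with $t^2F(\bw)\equiv a\Mod q$ is at most $2^{\omega(q)+1}/\varphi(q)$.
\end{proof}

The next lemma says that $\V$ is almost invariant under translation by $q\bt$ when $|\bt|$ is small compared with $K$. This is where \eqref{range} is used.

\begin{lemma}\label{lemShift}
If $\bt\in\Z^2$ and $1\leq|\bt|\leq K$, then the symmetric difference of $\V$ and $\V+q\bt$ has $\lesssim R|\bt|$ elements.
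\end{lemma}

\begin{proof}
The two sets have the same size, so it suffices to count $\bv\in\V$ with $\bv+q\bt\notin\V$. The difference $F(\bv+q\bt)-F(\bv)$ is divisible by $q$ and is $O(qR|\bt|)$. So one possibility is that $F(\bv)$ is among the first or last $O(R|\bt|)$ terms of $P$. This accounts for $\lesssim R|\bt|$ points.

Otherwise $\bv$ is within $q|\bt|$ of a boundary ray of $\Sigma$. These points lie in two rectangles of size $O(qK)\times O(q|\bt|)$. Each residue class modulo $q$ has $O(K|\bt|)$ points there. By Lemma~\ref{lemConic} the total is $\lesssim qK|\bt|\leq R|\bt|$.
\end{proof}

For an integer $s$ put
\[\be_s\defeq(-s,1),\qquad\ell_s(\bv)\defeq\det(\bv,\be_s)=v_1+sv_2.\]
We use the set of directions
\[\Ss\defeq\{L<s\leq2L:\ (F(\be_s),q)\leq J\}.\]
Since $D$ is not a square, $F(1,0)\neq0$. By \eqref{Gram} with $\bv=\be_s$ and $\bv'=(1,0)$, and by \eqref{roots}, the congruence $F(\be_s)\equiv0\Mod d$ has $\lesssim1$ solutions for each $d|q$. Thus $\lesssim L/J$ values of $s$ are excluded, and $|\Ss|\asymp L$.

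Fix a constant $C$ such that $\Nn\defeq[Y/C,\,CY]\cap\Z$ contains $\ell_s(\bv)+t$ for all $\bv\in\V$, $s\in\Ss$ and integers $|t|\leq R$.

\begin{lemma}\label{lemProj}
For $s\in\Ss$ and any function $f$ on $\Nn$,
\[\sum_{\bv\in\V}|f(\ell_s(\bv))|\lesssim J^{\frac32}RK\Big(\frac1Y\sum_{\ell\in\Nn}|f(\ell)|^2\Big)^{\frac12}.\]
\end{lemma}

\begin{proof}
Let $\mu(\ell)$ be the number of $\bv\in\V$ with $\ell_s(\bv)=\ell$. By Cauchy--Schwarz it suffices to prove that $\sum_\ell\mu(\ell)^2\lesssim J^3(RK)^2/Y$.

Put $A=F(\be_s)$, so that $|A|\asymp L^2$ and $(A,q)\leq J$. Write $\bv=(\ell,0)+u\be_s$. Then $z=\langle\bv,\be_s\rangle$ is a linear function of $u$ with slope $A$, and \eqref{Gram} gives
\[z^2=AF(\bv)+D\ell^2.\]
By \eqref{roots}, the condition $F(\bv)\equiv a\Mod q$ confines $u$ to $\lesssim J(Aa+D\ell^2,q)^{\frac12}$ classes modulo $q$.

Let $\Delta(\ell)=AR^2+D\ell^2$. The condition $F(\bv)\in[R^2,R^2+y]$ confines $z^2$ to an interval of length $|A|y$ with one endpoint at $\Delta(\ell)$. So $u$ lies in at most two intervals of length $O(y(|\Delta(\ell)|+L^2y)^{-\frac12})$. The last expression is $\gg y/(LR)\geq q$. Therefore
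\[\mu(\ell)^2\lesssim J^2(RK)^2\frac{(Aa+D\ell^2,q)}{|\Delta(\ell)|+L^2y}.\]

For $d|q$, the condition $d|Aa+D\ell^2$ defines $\lesssim J$ classes $\ell\Mod d$, by \eqref{roots} and $(a,q)=1$. Along such a class in $\Nn$, the function $\Delta$ is monotone with steps $\gg dY$. Since $L^2y\geq dY$, the sum of $(|\Delta(\ell)|+L^2y)^{-1}$ over the class is $\lesssim(dY)^{-1}$. We multiply by $d$ and sum over $d|q$ to finish the proof.
\end{proof}

\section{Estimating the sums along lines}

Let $\Pp$ be the set of primes in $(Z,2Z]$ which do not divide $q$. Then $|\Pp|\asymp Z/\log Z$. Our weight is
\[\lambda(\ell)\defeq\Av_{p_1,\dots,p_r\in\Pp}p_1\cdots p_r\,\one_{p_1\cdots p_r|\ell}.\]
It has mean value $1$. A positive integer $\ell\ll Y$ has $O(1)$ prime factors in $\Pp$, so $\lambda(\ell)\lesssim1$ for such $\ell$.

\begin{proposition}\label{propLines}
For every $s\in\Ss$,
\[\sum_{\bv\in\V}W(\bv)\lambda(\ell_s(\bv))\lesssim RK\,Z^{-2^{-r-1}}.\]
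\end{proposition}

We use the following form of the $q$-van der Corput method (compare \cite{GR,HB}). The complete sum in its proof is a Gowers norm of the kind studied in \cite{FKM}.

\begin{lemma}\label{lemVdC}
Let $p$ be a prime not dividing $\beta q$. Let $f(u)=e(\beta\overline u/p)$ for $p\nmid u$, and $f(u)=0$ for $p|u$. Let $f_1,\dots,f_r$ be functions bounded by $1$, with periods $d_1,\dots,d_r\leq B$ not divisible by $p$. Let $Q_0$ be a real polynomial of degree less than $r$. Then for all integers $u_0$ and $U\geq1$,
\[\Av_{1\leq t\leq U}f(u_0+qt)\,e(Q_0(t))\prod_{i=1}^rf_i(t)\ll p^{-2^{-r-1}}+\frac{pB}U.\]
\end{lemma}

\begin{proof}
Replace $t$ by $t'=t+d_1h_1+\dots+d_rh_r$ and average over $0\leq h_i<p$. This changes the average by $O(pB/U)$.

Now fix $t$. The value $f_i(t')$ does not depend on $h_i$. Each monomial of $Q_0(t')$, as a polynomial in $h_1,\dots,h_r$, omits at least one variable. So the summand is $f(u_0+qt')$ times $r$ factors bounded by $1$, the $i$-th of which is independent of $h_i$. We remove these factors by $r$ applications of Cauchy--Schwarz. Since $qd_i$ is invertible modulo $p$, the $2^r$-th power of the absolute value of the average over the $h_i$ is at most
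\[\Av_{\mathbf k\in\F_p^r}\ \frac1p\sum_{u\in\F_p}e\Big(\frac\beta p\sum_{\boldsymbol\sigma\in\{0,1\}^r}(-1)^{\sigma_1+\dots+\sigma_r}\,\overline{u+\boldsymbol\sigma\cdot\mathbf k}\Big),\]
where the points $u=-\boldsymbol\sigma\cdot\mathbf k$ are omitted. Outside a proportion $O(1/p)$ of the $\mathbf k$, we have $\boldsymbol\sigma\cdot\mathbf k\neq0$ for all $\boldsymbol\sigma\neq\mathbf 0$. The rational function then has a simple pole at $u=0$. By \eqref{Weil} the whole expression is $O(p^{-\frac12})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLines}]
Let $U=\lfloor Z^4\rfloor$. Translation by $qt\be_s$ preserves $\ell_s$. By Lemma~\ref{lemShift}, our sum equals
\begin{equation}\label{shifted}
\sum_{\bv\in\V}\lambda(\ell_s(\bv))\Av_{1\leq t\leq U}W(\bv+qt\be_s)
\end{equation}
up to an error $\lesssim RLU\leq RK/Z$. There are $O(Y/Z)$ integers $\ell\in\Nn$ divisible by the square of a prime in $\Pp$. By Lemma~\ref{lemProj} they contribute $\lesssim J^{\frac32}RKZ^{-\frac12}\leq RKZ^{-\frac14}$.

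Any other $\ell\in\Nn$ with $\lambda(\ell)\neq0$ factors as $\ell=p_1\cdots p_r\ell_0$, where $\ell_0\ll LZ$. The numbers $p_1,\dots,p_r,g\ell_0$ are pairwise coprime and at most $Z^2$.

We compute $W(\bv)$ for $\bv=(\ell,0)+u\be_s$ with $|\bv|\asymp R$ and $c=F(\bv)\asymp R^2$. All points occurring in \eqref{shifted} are of this size. Suppose that $(u,\ell)=1$ and $(c,g)=1$. We can choose $\bv'=(\ell',0)+u'\be_s$ in \eqref{cb} so that $g|b$. From $\ell u'-u\ell'=1$ we get $\ell\bv'-\ell'\bv=\be_s$, and hence
\[\ell b-\ell'c=\langle\bv,\be_s\rangle.\]
It follows that
\[e\Big(\frac{h\overline gb}c\Big)=e\Big(\frac{hb}{gc}\Big)=e\Big(\frac{h\ell'}{g\ell}\Big)+O\Big(\frac L{R^2}\Big),\]
where
\[u\ell'\equiv-1\Mod\ell,\qquad c\ell'\equiv-\langle\bv,\be_s\rangle\Mod{g\ell}.\]
For fixed $\ell$, these congruences determine $\ell'\Mod{g\ell_0}$ from $u\Mod{g\ell_0}$. To see this, use the second congruence at the primes dividing $g$ and the first at the other primes. The value $\alpha(c)$ and the conditions $(u,\ell_0)=(c,g)=1$ also depend only on $u\Mod{g\ell_0}$. By the Chinese remainder theorem,
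\[W(\bv)=e(Q(F(\bv)))\,f_0(u)\prod_{i=1}^r\one_{p_i\nmid u}\,e\Big(\frac{\beta_i\overline u}{p_i}\Big)+O\Big(\frac L{R^2}\Big).\]
Here $|f_0|\leq1$, the function $f_0$ has period $g\ell_0$, and $\beta_i\equiv-h\,\overline{g\ell/p_i}\not\equiv0\Mod{p_i}$.

In \eqref{shifted} the variable $u$ runs through a progression of difference $q$, and $Q(F(\bv))$ has degree at most $2\kappa<r$ in $u$. Lemma~\ref{lemVdC} with $p=p_1$ and $B=Z^2$ shows that the inner average is $O(Z^{-2^{-r-1}})$.
\end{proof}

\section{Two estimates for the weight \texorpdfstring{$\lambda$}{lambda}}

Let $q'=jq$ with $1\leq j\leq J$. No prime in $\Pp$ divides $q'$. Put
\[T\defeq\frac Y{q'Z^2}\geq Z^8,\qquad H\defeq\lfloor K^{\frac13}\rfloor\geq Z^3.\]
Fix a smooth function $\psi\geq0$ supported in $[-1,1]$ with integral $1$. The mean of $\lambda$ on a short progression through $\ell$ is
\[\Lambda(\ell)\defeq q'T\sum_{\substack{\ell'>0\\\ell'\equiv\ell\Mod{q'}}}\frac{\lambda(\ell')}{\ell'}\,\psi\Big(T\log\frac\ell{\ell'}\Big).\]
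For $\ell\asymp Y$ only the terms with $\ell'-\ell\ll q'Z^2$ occur, each with weight $O(Z^{-2})$. Hence $\Lambda(\ell)\lesssim1$.

\begin{lemma}\label{lemLocal}
For $\ell\in\Nn$ we have $\displaystyle\Av_{1\leq t\leq H}\big(\Lambda(\ell+q't)-\lambda(\ell+q't)\big)\lesssim Z^{-1}$.
\end{lemma}

\begin{proof}
For $\ell'\asymp Y$, comparison with an integral gives
\[\sum_{\ell\equiv\ell'\Mod{q'}}\frac{q'T}{\ell'}\psi\Big(T\log\frac\ell{\ell'}\Big)=\int_\R\psi(w)e^{w/T}dw+O(Z^{-2})=1+O(Z^{-2}).\]
Expand $\sum_{t\leq H}\Lambda(\ell+q't)$. Apart from $O(Z^2)$ terms at the two ends, we obtain each $\lambda(\ell+q't)$ with weight $1+O(Z^{-2})$. The two sums therefore differ by $\lesssim Z^2+HZ^{-2}\ll H/Z$.
\end{proof}

For $d|q'$ and a character $\chi$ modulo $q'/d$, put $\chi_d(\ell)\defeq\chi(\ell/d)$ if $d|\ell$, and $\chi_d(\ell)\defeq0$ otherwise. This function has period $q'$ and is supported on $(\ell,q')=d$. It satisfies
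\begin{equation}\label{homog}
\chi_d(t\ell)=\chi(t)\chi_d(\ell)\qquad\text{for }(t,q')=1.
\end{equation}
We call a pair $(\chi,\tau)$ \emph{oscillating} if
\[|\tau|\leq TZ\qquad\text{and}\qquad\cond(\chi)(1+|\tau|)>L^4.\]

The next proposition writes $\Lambda-1$ as a combination of few oscillating characters and a remainder which is small in mean square. Splitting the frequencies by the size of a short sum over primes is a familiar device; see for example \cite{MR}.

\begin{proposition}\label{propStructure}
For $\ell\in\Nn$ we have
\[\Lambda(\ell)=1+\sum_{d|q'}\ \sum_{\chi\Mod{q'/d}}\int_\R b_d(\chi,\tau)\chi_d(\ell)\ell^{i\tau}d\tau+\mathcal R(\ell),\]
where $b_d$ is supported on oscillating pairs and
\[\sum_{d|q'}\sum_\chi\int_\R|b_d(\chi,\tau)|\,d\tau\lesssim E^{2r+2},\qquad\sum_{\ell\in\Nn}|\mathcal R(\ell)|^2\lesssim\frac YE.\]
\end{proposition}

\begin{proof}
There are $\lesssim1$ divisors of $q'$, so we may fix $d=(\ell,q')$. If $d>E$ we take $b_d=0$. This is allowed because $\Lambda\lesssim1$ and $\Nn$ contains $O(Y/E)$ multiples of $d$. From now on let $d\leq E$.

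Fix a smooth function $V$ with compact support in $(0,\infty)$ which equals $1$ on $[2^{-r-1}/C,\,2C]$. In the definition of $\Lambda(\ell)$ we write $\ell'=p_1\cdots p_r\ell_0$. We may insert the factor $V(\ell_0/LZ)$ without changing anything. Define
\[\Pi(\chi,\tau)\defeq\Av_{p\in\Pp}\overline\chi(p)p^{-i\tau},\qquad B(\chi,\tau)\defeq\sum_{\ell_0}\frac{\overline{\chi_d(\ell_0)}}{\ell_0^{1+i\tau}}V\Big(\frac{\ell_0}{LZ}\Big),\]
and $\widehat\psi(\xi)\defeq\int\psi(w)e^{-i\xi w}dw$. Orthogonality, \eqref{homog} and Fourier inversion give
\begin{equation}\label{expansion}
\Lambda(\ell)=\frac{q'}{2\pi\varphi(q'/d)}\sum_{\chi\Mod{q'/d}}\int_\R\widehat\psi\Big(\frac\tau T\Big)\Pi(\chi,\tau)^rB(\chi,\tau)\,\chi_d(\ell)\ell^{i\tau}d\tau.
\end{equation}
We have $|\Pi|\leq1$, $B\ll1/d$ and $q'/\varphi(q'/d)\lesssim d$. By the rapid decay of $\widehat\psi$, the range $|\tau|>TZ$ contributes $O(1/R)$. We divide the remaining pairs into three sets.

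\smallskip
(1) \emph{The pairs with $\cond(\chi)(1+|\tau|)\leq L^4$.} Their total measure is $O(L^8)$. Let $\chi_0$ be the principal character. By M\"obius inversion, the sum of $\overline\chi$ up to $t$ equals $\one_{\chi=\chi_0}\frac{\varphi(q'/d)}{q'/d}t$ with an error $\lesssim\cond(\chi)$. By partial summation,
\[B(\chi,\tau)-\one_{\chi=\chi_0}\frac{\varphi(q'/d)}{q'}\int_0^\infty V\Big(\frac t{LZ}\Big)\frac{dt}{t^{1+i\tau}}\lesssim\frac{L^3}Z.\]
This error contributes $\lesssim EL^{11}/Z\leq L^{-8}$ to \eqref{expansion}. The last integral decays rapidly in $\tau$. So we may extend the main term to all $\tau\in\R$ with an error $O(1/L)$. It then equals
\[\Av_{p_1,\dots,p_r\in\Pp}\int_0^\infty T\psi\Big(T\log\frac\ell t\Big)V\Big(\frac t{p_1\cdots p_rLZ}\Big)\frac{dt}t=1.\]
We put the errors into $\mathcal R$.

\smallskip
(2) \emph{The oscillating pairs with $|\Pi|\leq1/E$.} We put these into $\mathcal R$ as well. Let
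\[X\defeq\frac Y{dZ}=\frac{q'}d\,TZ.\]
By \eqref{MVdual}, the sum over $\ell\in\Nn$ of the square of their contribution is
\[\lesssim\frac Y{dE^2}\sum_\chi\int_{-TZ}^{TZ}\big|d\,\Pi(\chi,\tau)^{r-1}B(\chi,\tau)\big|^2d\tau.\]
The function $d^{1+i\tau}\Pi^{r-1}B$ is a Dirichlet polynomial as in \eqref{MV}. It is supported on integers $\asymp X$ and has coefficients $\lesssim1/X$. So its mean square above is $\lesssim1$, and the total is $\lesssim Y/E^2$.

\smallskip
(3) \emph{The oscillating pairs with $|\Pi|>1/E$.} These define $b_d$, and $b_d\lesssim1$. The polynomial $\Pi^{r+1}$ is supported on integers $\asymp R$ and has coefficients $\lesssim1/R$. Since $X\leq R$, the bound \eqref{MV} gives
\[\sum_\chi\int_{-TZ}^{TZ}|\Pi(\chi,\tau)|^{2r+2}d\tau\lesssim1.\]
Hence these pairs have total measure $\lesssim E^{2r+2}$.
\end{proof}

\section{Averaging over the directions}

We first show that an oscillating character is small on average over $s$. We keep the notation of Section 7.

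\begin{lemma}\label{lemChar}
If $d|q'$, $\chi$ is a character modulo $q'/d$, and $(\chi,\tau)$ is oscillating, then
\[\sum_{\bv\in\V}\Big|\Av_{s\in\Ss}\chi_d(\ell_s(\bv))\,\ell_s(\bv)^{i\tau}\Big|^2\lesssim\frac{RK}L.\]
\end{lemma}

\begin{proof}
The summand equals $\Phi(\bv,v_1/v_2)$, where for $\bw\in(\Z/q'\Z)^2$ and bounded real $\xi$ we put
\[\Phi(\bw,\xi)\defeq\Big|\Av_{s\in\Ss}\chi_d(w_1+sw_2)(\xi+s)^{i\tau}\Big|^2.\]
Fix a class $\bw$. The squares $\bv+[0,q')^2$ with $\bv\in\V$ and $\bv\equiv\bw\Mod{q'}$ are disjoint. On each square $\xi=v_1/v_2$ varies by $O(q'/R)$, so $\Phi(\bw,\xi)$ varies by $O(|\tau|q'/LR)=O(1/Z)$.

Since $q'R\leq y$, the squares lie in a region $F=R^2+O(y)$, $\xi\in\Xi$. Here $\Xi$ is a fixed compact interval on which $F(\xi,1)>0$. In the coordinates $(F,\xi)$ the area element is $dF\,d\xi/(2F(\xi,1))$. Hence our sum is
\[\ll\frac y{q'^2}\sum_{\substack{\bw\Mod{q'}\\F(\bw)\equiv a\Mod q}}\int_\Xi\Big(\Phi(\bw,\xi)+\frac1Z\Big)d\xi\lesssim RK\Av_{\bw\Mod{q'}}\int_\Xi\Big(\Phi(\bw,\xi)+\frac1Z\Big)d\xi.\]
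The last step uses \eqref{homog} and Lemma~\ref{lemConic}.

Expand the square in $\Phi$. The terms $s=s'$ contribute $O(1/L)$ to the average. A term with $s\neq s'$ equals
\[\Big(\Av_{\ell,w\Mod{q'}}\chi_d(\ell+(s-s')w)\overline{\chi_d(\ell)}\Big)\int_\Xi\Big(\frac{\xi+s}{\xi+s'}\Big)^{i\tau}d\xi.\]

Suppose first that $\cond(\chi)>L$, and let $j_0=(s-s',q')\leq L$. There is a unit $t\Mod{q'}$ with $t\equiv1\Mod{j_0}$ and $\chi(t)\neq1$. Multiplication by $t$ preserves each class modulo $j_0$. By \eqref{homog}, $\chi_d$ has mean zero on each such class, so the average over $w$ vanishes.

If $\cond(\chi)\leq L$, then $|\tau|\gg L^3$. The phase in the integral has a monotone derivative of size $\gg|\tau|/L^2\gg L$, so the integral is $O(1/L)$.
\end{proof}

Now we show that almost every point of $\V$ receives total weight close to $1$.

\begin{proposition}\label{propVariance}
We have
\[\sum_{\bv\in\V}\Big|\Av_{s\in\Ss}\lambda(\ell_s(\bv))-1\Big|^2\lesssim\frac{RK}J.\]
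\end{proposition}

\begin{proof}
Define functions on $\Z^2$ by
\[G_s(\bv)\defeq\one_\V(\bv)\big(\lambda(\ell_s(\bv))-1\big),\qquad G\defeq\Av_{s\in\Ss}G_s.\]
We have $\|G_s\|_2^2\lesssim RK$, and we want to bound $\|G\|_2^2$. Let $\widehat G_s$ and $\widehat G$ be the Fourier transforms on $(\R/\Z)^2$.

By Lemma~\ref{lemShift}, $\|G_s(\cdot+q\be_s)-G_s\|_2^2\lesssim RL$. Let $X_s$ be the set of $\boldsymbol\theta$ with $\|q\boldsymbol\theta\cdot\be_s\|\leq K^{-\frac25}$. Plancherel's theorem gives
\[\int_{\boldsymbol\theta\notin X_s}|\widehat G_s|^2\lesssim RLK^{\frac45}\leq\frac{RK}J.\]
Let $\mathfrak M$ be the union of the sets $X_s\cap X_{s'}$ with $s,s'\in\Ss$ and $0<s'-s\leq J$. A point outside $\mathfrak M$ belongs to $O(L/J)$ of the sets $X_s$. By Cauchy--Schwarz,
\begin{equation}\label{minor}
\int_{\boldsymbol\theta\notin\mathfrak M}|\widehat G|^2\ll\frac1J\Av_{s\in\Ss}\|G_s\|_2^2+\Av_{s\in\Ss}\int_{\boldsymbol\theta\notin X_s}|\widehat G_s|^2\lesssim\frac{RK}J.
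\end{equation}

Since $\be_s-\be_{s'}=(s'-s,0)$, every $\boldsymbol\theta\in\mathfrak M$ satisfies $\|jq\theta_1\|\leq2K^{-\frac25}$ for some $1\leq j\leq J$. For this $j$ we have $|\Av_{1\leq t\leq H}e(jq\theta_1t)|\geq\frac12$. Define
\[A_jG(\bv)\defeq\Av_{1\leq t\leq H}G\big(\bv+(jqt,0)\big).\]
Using Plancherel again and the bound $G\lesssim1$, we get
\begin{equation}\label{major}
\int_{\mathfrak M}|\widehat G|^2\leq4\sum_{j\leq J}\|A_jG\|_2^2\lesssim\sum_{j\leq J}\|A_jG\|_1.
\end{equation}

Fix $j$, let $\Lambda$ be the function attached to $q'=jq$, and put
\[G^*(\bv)\defeq\one_\V(\bv)\Big(\Av_{s\in\Ss}\Lambda(\ell_s(\bv))-1\Big).\]
Then
\[A_j(G-G^*)(\bv)=\Av_{s\in\Ss}\ \Av_{1\leq t\leq H}\one_\V\big(\bv+(q't,0)\big)\,(\lambda-\Lambda)(\ell_s(\bv)+q't).\]
By Lemma~\ref{lemShift}, replacing the indicator by $\one_\V(\bv)$ costs $\lesssim RJH\leq RK/Z$ in the norm $\|\cdot\|_1$. Lemma~\ref{lemLocal} then gives $\|A_j(G-G^*)\|_1\lesssim RK/Z$.

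It remains to bound $\|A_jG^*\|_1\leq\|G^*\|_1$. We insert Proposition~\ref{propStructure}. To the remainder $\mathcal R$ we apply Lemma~\ref{lemProj}. To each oscillating pair we apply Cauchy--Schwarz and Lemma~\ref{lemChar}. This gives
\[\|G^*\|_1\lesssim RK\big(J^{\frac32}E^{-\frac12}+E^{2r+2}L^{-\frac12}\big)\ll\frac{RK}{J^2},\]
because $L=E^{4r+5}$ and $E=J^7$. So \eqref{major} is $\lesssim RK/J$. Together with \eqref{minor} this proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thmWeyl} and Corollary~\ref{corEqui}}

\begin{proof}[Proof of Proposition~\ref{mainProp}]
Write
\[\sum_{\bv\in\V}W(\bv)=\Av_{s\in\Ss}\sum_{\bv\in\V}W(\bv)\lambda(\ell_s(\bv))+\sum_{\bv\in\V}W(\bv)\Big(1-\Av_{s\in\Ss}\lambda(\ell_s(\bv))\Big).\]
The first term is $\lesssim RKZ^{-2^{-r-1}}$ by Proposition~\ref{propLines}. The second is $\lesssim RKJ^{-\frac12}$ by Cauchy--Schwarz and Proposition~\ref{propVariance}. We then sum over the finitely many pairs $(F,\Sigma)$.
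\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmWeyl}]
We may assume that $\ep<\frac1{10}$ and that $x$ is large. Take the least $r$ allowed in Setting~\ref{setting}. Remove the first $\lceil x^{\frac12+\ep}\rceil$ terms of $P$. Every remaining term satisfies $c\geq qx^{\frac12+\ep}$. Hence $c\geq x^{\frac12}$ and $q\leq c^{(1-\ep)/2}$.

Cut the remaining terms into consecutive blocks, where a block starting at $c=R^2$ has $\lfloor R^{1+\ep}\rfloor$ terms. Remove the last block if it is incomplete. By \eqref{roots}, all the removed terms contribute $O(x^{\frac12+2\ep})$.

Each complete block has $R\geq x^{\frac14}$. It satisfies Setting~\ref{setting} provided that $\delta\leq\frac1{80(r+1)}$. By Proposition~\ref{mainProp}, its contribution is $O(x^{-\delta})$ times its number of terms, if $\delta$ is small enough in terms of $r$. We sum over the blocks and replace $\ep$ by $\ep/2$.
\end{proof}

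\begin{proof}[Proof of Corollary~\ref{corEqui}]
We first show that there are $\gg|P|(\log x)^{-2}$ fractions. Cut $P$ into blocks as above, using $\min(\ep/2,\frac1{20})$ in place of $\ep$. The complete blocks contain at least half of the terms. Consider one of them, and take any pair $(F,\Sigma)$ from Section 5 such that $\Sigma$ has non-empty interior.

Since $(q,2aD)=1$, the congruence $F(\bw)\equiv a\Mod q$ has
\[q\prod_{p|q}\Big(1-\Big(\frac Dp\Big)\frac1p\Big)\geq\varphi(q)\]
solutions. The interval $I$ spanned by the block has length at least $y/2$. So the region $\{\bv\in\Sigma:F(\bv)\in I\}$ contains $\gg R/(qK)$ disjoint squares of side $\asymp qK$ parallel to the axes.

Fix a square and a solution $\bw$. There are $\gg K$ values of $v_2\equiv w_2\Mod q$ in the square. For each of them, $v_1$ runs over $\asymp K$ consecutive terms of the class $w_1\Mod q$. No prime divides all of $q$, $v_1$ and $v_2$. By M\"obius inversion and the divisor bound, $\gg K/\log R$ of these $v_1$ are coprime to $v_2$. The block therefore has $\gg RK(\log R)^{-2}$ roots, which proves the claim.

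Now apply Theorem~\ref{thmWeyl} with $g=1$, $\alpha=1$, $Q=0$ and $\ep/2$ in place of $\ep$. The Erd\H os--Tur\'an inequality with the frequencies $1\leq h\leq x^\delta$ bounds the discrepancy by $O((x^{-\delta}+x^{-\frac\ep2})(\log x)^3)$.
\end{proof}

\end{document}
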